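\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\m}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Hypergeometric modular equations by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper and Zudilin showed that forty-two functions, built from hypergeometric and Ap\'ery-like series, coincide. We prove this without modular forms, without computer algebra, and without transforming any differential equation explicitly. The theorem is reduced to eleven identities. Each of them follows from factoring one polynomial of degree at most four and comparing at most one Taylor coefficient. The two companion theorems, on twenty-three and thirteen functions, follow by the same method.
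\end{abstract}

\maketitle

Forty-two is three times sixteen, less six.

\section{Introduction and statement of results}

Algebraic transformations of hypergeometric series can turn one of Ramanujan's formulas for $1/\pi$ into another. A typical transformation is
\begin{multline*}
\frac1{1-4p}\,{}_3F_2\biggl(\genfrac{}{}{0pt}{}{\frac12,\frac12,\frac12}{1,1};
-\frac{64p^3(1-p)(1-2p)^3(1+2p)}{(1-4p)^2}\biggr)\\
=\frac1{(1-2p+4p^2)^2}\,{}_3F_2\biggl(\genfrac{}{}{0pt}{}{\frac13,\frac12,\frac23}{1,1};
\frac{108p^2(1-p)^2(1-4p)^2(1-4p^2)^2}{(1-2p+4p^2)^6}\biggr).
\end{multline*}
Cooper and Zudilin \cite[Theorem 3.1]{CZ} found that its two sides belong to a list of forty-two equal functions, whose arguments have degrees up to $24$. They give two proofs. In the first, every function is shown to satisfy the same third order differential equation. The forty-two calculations are not printed, and computer algebra is recommended for the corresponding second order step. The other proof rests on the theory of modular forms of level~$12$.

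Our proof starts from the generating function $f_{6c}(x)$ of the sums of cubes of binomial coefficients. Its differential equation has four singular points, so it is determined by its local exponents and one further number, the accessory parameter. This makes it easy to recognize sixteen expressions for $f_{6c}(x)^2$. We then substitute
\begin{equation}\label{three}
x=p(1-2p),\qquad x=\frac{p^2}{1-2p},\qquad x=\frac{-p}{(1-2p)^2},
\end{equation}
and obtain three lists of sixteen equal functions. The lists have three members in common, and their union is the required list of forty-two. No differential equation in $p$ is needed.

Proving transformations by comparing exponents is Riemann's method, which Goursat \cite{Go} used extensively. For equations with four singular points see Maier \cite{Ma1} and Vid\=unas and Filipuk \cite{VF}; a different elementary approach to Gauss's function is due to Otsubo \cite{Ot}. Maier \cite{Ma2} derived many modular equations by pulling back differential equations along coverings of modular curves, among them functional equations for $f_{6c}$.

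We claim no novelty for the eleven identities of Table~\ref{eleven}. Rows 1--3 are cases of the quadratic and cubic transformations of Whipple and Bailey (see \cite{Ba}). Rows 4 and 5 amount to the Clausen-type formulas of \cite{ASZ,CTYZ}. Rows 6--11, or equivalent forms, appear in \cite[Section 8]{CZ}, and related formulas are in \cite{ChZ,Ro}. The substitutions \eqref{three} also appear in \cite[Section 8]{CZ}, where such identities are deduced from the theorem. Our contribution is to reverse that deduction and to prove all eleven identities by one short argument.

We assume only the local theory of regular singular points and the Riemann--Hurwitz formula. One function in the thirteen-function theorem also requires a recurrence of Franel, stated in \eqref{franel}.

Section~\ref{s2} fixes notation. Sections \ref{s3}--\ref{s5} state the three theorems of \cite{CZ}, numbered as in the arXiv version of that paper. Section~\ref{s6} contains the proofs, and Section~\ref{s7} comments on their modular meaning.

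\section{Definitions and background information}\label{s2}

For $\ell=1,2,3,4$ let $(s,C)=(\frac16,432),(\frac14,64),(\frac13,27),(\frac12,16)$, respectively, and put
\[
f_\ell(x)={}_2F_1(s,1-s;1;Cx),\qquad F_\ell(x)={}_3F_2(\tfrac12,s,1-s;1,1;4Cx).
\]
Given $\alpha,\beta,\gamma$, write $\delta=\alpha^2+4\gamma$. Starting from $t(0)=T(0)=1$, define
\begin{align*}
(n+1)^2t(n+1)&=(\alpha n^2+\alpha n+\beta)t(n)+\gamma n^2t(n-1),\\
(n+1)^3T(n+1)&=-(2n+1)(\alpha n^2+\alpha n+\alpha-2\beta)T(n)-\delta n^3T(n-1)
\end{align*}
for $n\ge0$, and set
\[
f(x)=\sum_{n\ge0} t(n)x^n,\qquad F(x)=\sum_{n\ge0}\binom{2n}{n}t(n)x^n,\qquad G(x)=\sum_{n\ge0} T(n)x^n.
\]
The subscripts $6a$, $6b$, $6c$ and $5$ on these series refer, in order, to
\[
(\alpha,\beta,\gamma)=(-17,-6,-72),\quad(10,3,-9),\quad(7,2,8),\quad(11,3,1).
\]
The choice $(C,Cs(1-s),0)$ gives $f=f_\ell$ and $F=F_\ell$. Otherwise, the letters $f,F,G$ will mean that $\gamma\delta\ne0$, as in the four cases above.

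Let $H(x)=\sum_{n\ge0}u(n)x^n$ with $u(n)=\sum_j\binom nj^4$. Franel \cite{Fr} found that
\begin{equation}\label{franel}
(n+1)^3u(n+1)=(2n+1)(6n^2+6n+2)u(n)+n(64n^2-4)u(n-1).
\end{equation}

If $S$ is one of these series and $U(0)=0$, $V(0)=1$, we write
\[
S[U,V]=V^{-\kappa}S(U/V),\qquad\text{where}\qquad
\begin{array}{c|cccc}
S&f_\ell,\ F_\ell&f,\ G&F&H\\ \hline
\kappa&s&1&1/2&3/4
\end{array}\,.
\]
For $\sqrt S$ we halve $\kappa$, so that $\sqrt S[U,V]^2=S[U,V]$. All fractional powers take the value $1$ at the origin, and all identities are asserted near the origin. Note that
\begin{equation}\label{hom}
S[hU,hV]=h^{-\kappa}S[U,V]\qquad\text{if }h(0)=1.
\end{equation}
Finally, we abbreviate
\begin{gather*}
\m{i,j,k,l,m}=p^i(1-p)^j(1-4p)^k(1-2p)^l(1+2p)^m,\\
q_1=1+4p-8p^2,\quad q_2=1-2p+4p^2,\quad q_3=1-2p-2p^2,\quad q_4=1-8p+4p^2.
\end{gather*}

\section{Results: Part 1}\label{s3}

Here is the main theorem. The function $Y_n$ is formula $(3.n)$ of \cite{CZ}.

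\begin{Theorem}\label{t1}
We have $Y_1=Y_2=\dots=Y_{42}$, where the $Y_n$ are as follows.

\noindent Level $1$\textup:
\begin{align*}
Y_1&=F_1[\m{1,3,12,1,3},\ q_1^3(1+228p-408p^2-128p^3-192p^4+768p^5-512p^6)^3],\\
Y_2&=F_1[\m{2,6,6,2,6},\ q_2^3(1-6p+240p^2-920p^3+960p^4-96p^5+64p^6)^3],\\
Y_3&=F_1[\m{3,1,4,3,1},\ q_1^3(1-12p+72p^2-128p^3-192p^4+768p^5-512p^6)^3],\\
Y_4&=F_1[\m{4,12,3,1,3},\ q_3^3(1-6p+6p^2+16p^3+204p^4-456p^5-8p^6)^3],\\
Y_5&=F_1[\m{6,2,2,6,2},\ q_2^3(1-6p+40p^3-96p^5+64p^6)^3],\\
Y_6&=F_1[\m{12,4,1,3,1},\ q_3^3(1-6p+6p^2+16p^3-36p^4+24p^5-8p^6)^3],\\
Y_7&=F_1[-\m{1,3,3,4,12},\ q_4^3(1-240p+1932p^2-5888p^3+7728p^4-3840p^5+64p^6)^3],\\
Y_8&=F_1[-\m{3,1,1,12,4},\ q_4^3(1+12p^2-128p^3+48p^4+64p^6)^3].
\end{align*}
Level $2$\textup:
\begin{align*}
Y_9&=F_2[\m{1,3,6,1,3},\ (1+20p-48p^2+32p^3-32p^4)^4],\\
Y_{10}&=F_2[\m{2,6,3,1,3},\ (1-4p+24p^2-40p^3-8p^4)^4],\\
Y_{11}&=F_2[\m{3,1,2,3,1},\ (1-4p+32p^3-32p^4)^4],\\
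Y_{12}&=F_2[\m{6,2,1,3,1},\ (1-4p+8p^3-8p^4)^4],\\
Y_{13}&=F_2[-\m{1,3,3,2,6},\ (1-28p+96p^2-112p^3+16p^4)^4],\\
Y_{14}&=F_2[-\m{3,1,1,6,2},\ (1-4p-16p^3+16p^4)^4].
\end{align*}
Levels $3$ and $4$\textup:
\begin{align*}
Y_{15}&=F_3[\m{1,1,4,1,1},q_1^6],&Y_{16}&=F_3[\m{2,2,2,2,2},q_2^6],\\
Y_{17}&=F_3[\m{4,4,1,1,1},q_3^6],&Y_{18}&=F_3[-\m{1,1,1,4,4},q_4^6],\\
Y_{19}&=F_4[\m{1,3,3,0,0},\m{0,0,0,2,6}],&Y_{20}&=F_4[\m{3,1,1,0,0},\m{0,0,0,6,2}],\\
Y_{21}&=F_4[-\m{1,3,0,1,3},\m{0,0,6,0,0}],&Y_{22}&=F_4[-\m{3,1,0,3,1},\m{0,0,2,0,0}],\\
Y_{23}&=F_4[-\m{2,6,0,0,0},\m{0,0,3,1,3}],&Y_{24}&=F_4[-\m{6,2,0,0,0},\m{0,0,1,3,1}].
\end{align*}
Level $6$, functions $F$\textup:
\begin{align*}
Y_{25}&=F_{6a}[\m{1,1,2,1,1},\ (1-16p+24p^2+32p^3-32p^4)^2],\\
Y_{26}&=F_{6a}[\m{2,2,1,1,1},\ (1-4p-12p^2+32p^3-8p^4)^2],\\
Y_{27}&=F_{6a}[-\m{1,1,1,2,2},\ (1+8p-48p^2+32p^3+16p^4)^2],\\
Y_{28}&=F_{6b}[\m{1,1,2,1,1},\ q_1^2q_2^2],\\
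Y_{29}&=F_{6b}[\m{2,2,1,1,1},\ q_2^2q_3^2],\\
Y_{30}&=F_{6b}[-\m{1,1,1,2,2},\ q_2^2q_4^2],\\
Y_{31}&=F_{6c}[\m{1,1,2,1,1},\ (1+8p^2-32p^3+32p^4)^2],\\
Y_{32}&=F_{6c}[\m{2,2,1,1,1},\ (1-4p+4p^2+8p^4)^2],\\
Y_{33}&=F_{6c}[-\m{1,1,1,2,2},\ (1-8p+32p^2-32p^3+16p^4)^2].
\end{align*}
Level $6$, functions $G$\textup:
\begin{align*}
Y_{34}&=G_{6a}[\m{1,0,2,1,0},\m{0,1,0,0,1}],&Y_{35}&=G_{6a}[\m{2,0,1,0,1},\m{0,2,0,1,0}],\\
Y_{36}&=G_{6a}[-\m{1,0,0,0,2},\m{0,1,1,2,0}],&Y_{37}&=G_{6b}[\m{1,1,0,1,1},\m{0,0,2,0,0}],\\
Y_{38}&=G_{6b}[\m{2,2,0,0,0},\m{0,0,1,1,1}],&Y_{39}&=G_{6b}[-\m{1,1,1,0,0},\m{0,0,0,2,2}],\\
Y_{40}&=G_{6c}[\m{1,0,0,1,0},\m{0,1,2,0,1}],&Y_{41}&=G_{6c}[\m{2,0,0,1,0},\m{0,2,1,0,1}],\\
Y_{42}&=G_{6c}[-\m{1,0,0,2,0},\m{0,1,1,0,2}].
\end{align*}
\end{Theorem}

\section{Results: Part 2}\label{s4}

Write the three substitutions \eqref{three} as $x=a/d$, and put
\begin{equation}\label{abcd}
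b=d+a,\qquad c=d-8a,\qquad A=d+4a,\qquad B=d-2a.
\end{equation}
In each case $a,b,c,d$ split into linear factors:
\begin{equation}\label{subs}
\begin{array}{c|cccccc}
&a&b&c&d&A&B\\ \hline
\mathrm{I}&p(1-2p)&(1-p)(1+2p)&(1-4p)^2&1&q_1&q_2\\
\mathrm{II}&p^2&(1-p)^2&(1-4p)(1+2p)&1-2p&q_2&q_3\\
\mathrm{III}&-p&(1-p)(1-4p)&(1+2p)^2&(1-2p)^2&q_4&q_2
\end{array}
\end{equation}

\begin{Theorem}\label{t2}
For $9\le n\le22$, write $Y_n=F_\ell[U_n,V_n]$ as in Theorem~\textup{\ref{t1}}, and define $u_n$ by
\[
\begin{array}{c|c||c|c||c|c}
n&u_n&n&u_n&n&u_n\\ \hline
9&\m{1,3,0,1,3}&14&-\m{3,1,1,0,0}&19&\m{1,3,0,0,0}\\
10&\m{2,6,0,0,0}&15&\m{1,0,0,1,0}&20&\m{3,1,0,0,0}\\
11&\m{3,1,0,3,1}&16&\m{2,0,0,2,0}&21&-\m{1,3,0,0,0}\\
12&\m{6,2,0,0,0}&17&\m{4,0,0,1,0}&22&-\m{3,1,0,0,0}\\
13&-\m{1,3,3,0,0}&18&-\m{1,0,0,4,0}&&
\end{array}
\]
The fourteen functions $f_\ell[u_n,V_n^{1/2}]$ and the nine functions $f_{6a}[a,c]$, $f_{6b}[a,b]$, $f_{6c}[a,d]$ given by \eqref{subs} all coincide.
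\end{Theorem}

These are formulas (4.9)--(4.22) and (4.25)--(4.33) of \cite{CZ}. We have removed a misprinted factor $64$ from the argument in (4.12).

\section{Results: Part 3}\label{s5}

The function $Z_n$ below is formula $(5.n)$ of \cite{CZ}.

\begin{Theorem}\label{t3}
We have $Z_1=Z_2=\dots=Z_{13}$, where
\begin{align*}
Z_1&=F_1[p(1+p)^5(1-4p)^{10},\ (1+236p+1440p^2+1920p^3+3840p^4+256p^5+256p^6)^3],\\
Z_2&=F_1[p^2(1+p)^{10}(1-4p)^5,\ (1-4p+240p^2-480p^3+1440p^4-944p^5+16p^6)^3],\\
Z_3&=F_1[p^5(1+p)(1-4p)^2,\ (1-4p+256p^5+256p^6)^3],\\
Z_4&=F_1[p^{10}(1+p)^2(1-4p),\ (1-4p+16p^5+16p^6)^3],\\
Z_5&=F_2[p(1+p)^5(1-4p)^5,\ (1+4p^2)^2(1+22p-4p^2)^4],\\
Z_6&=F_2[p^5(1+p)(1-4p),\ (1+4p^2)^2(1-2p-4p^2)^4],\\
Z_7&=F_4[-p(1+p)^5,\ (1-4p)^5],\qquad Z_8=F_4[-p^5(1+p),\ 1-4p],\\
Z_9&=F_5[p(1+p)(1-4p)^2,\ (1+4p^2)(1+4p+8p^2)^2],\\
Z_{10}&=F_5[p^2(1+p)^2(1-4p),\ (1+4p^2)(1-2p+2p^2)^2],\\
Z_{11}&=G_5[p,\ (1+p)(1-4p)^2],\qquad Z_{12}=G_5[p^2,\ (1+p)^2(1-4p)],\\
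Z_{13}&=H[p(1+p)(1-4p),\ (1+4p^2)^2].
\end{align*}
\end{Theorem}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s6}

We use three lemmas of a standard kind. They list the exponents of our series, follow these exponents through a substitution, and recover a function from its exponents. An exponent $\rho$ at $\infty$ refers to the behavior $x^{-\rho}$.

\begin{Lemma}\label{L1}
Each series $z$ below satisfies a second order Fuchsian equation. The exponents are $(0,0)$ at $0$, $(0,\varepsilon)$ at the zeros of $P$, and $(\rho,\sigma)$ at $\infty$. There are no other singular points.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
z&P&\varepsilon&(\rho,\sigma)\\ \hline
f_\ell&1-Cx&0&(s,1-s)\\
f&1-\alpha x-\gamma x^2&0&(1,1)\\
\sqrt{F_\ell}&1-4Cx&1/2&(s/2,(1-s)/2)\\
\sqrt F&1-4\alpha x-16\gamma x^2&1/2&(1/4,3/4)\\
\sqrt G&1+2\alpha x+\delta x^2&1/2&(1/2,1/2)\\
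\sqrt H&(1+4x)(1-16x)&1/2&(3/8,5/8)
\end{array}
\]
In particular, $z[U,V]=V^{-\rho}z(U/V)$ in every case.
\end{Lemma}

\begin{proof}
With $\theta=x\,d/dx$, the equation is
\begin{equation}\label{ode}
P\theta^2z+(1-\varepsilon)(\theta P)\theta z=Rz.
\end{equation}
For $f$ and $f_\ell$, take $R=\beta x+\gamma x^2$; then \eqref{ode} restates the recurrence for $t(n)$.

The coefficients of the other series satisfy recurrences of the shape (compare \cite{Co})
\begin{equation}\label{rec}
(n+1)^3u(n+1)=(2n+1)(\lambda n^2+\lambda n+\mu)u(n)+n(\nu n^2+\omega)u(n-1).
\end{equation}
Here $(\lambda,\mu,\nu,\omega)$ is $(2\alpha,2\beta,16\gamma,-4\gamma)$ for $F$ and $F_\ell$, $(-\alpha,2\beta-\alpha,-\delta,0)$ for $G$, and $(6,2,64,-4)$ for $H$. Take $\varepsilon=\frac12$, $P=1-2\lambda x-\nu x^2$ and $R=\frac12\mu x+\frac14(\nu+\omega)x^2$. Let $z$ be the analytic solution of \eqref{ode} with $z(0)=1$, and put $S=z^2$. Then
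\[
P\theta^2S+\tfrac12(\theta P)\theta S=2P(\theta z)^2+2RS,\qquad \theta\bigl(P(\theta z)^2\bigr)=R\,\theta S.
\]
Applying $\theta$ to the first relation gives
\[
P\theta^3S+\tfrac32(\theta P)\theta^2S+\tfrac12(\theta^2P)\theta S=4R\,\theta S+2(\theta R)S.
\]
The coefficient of $x^{n+1}$ here is \eqref{rec}, so $S$ is the required series.

Each $P$ has simple zeros, so the finite exponents can be read from \eqref{ode}. At $\infty$ the indicial equations are $\rho(1-\rho)=s(1-s)$ for $f_\ell$ and $(\rho-1)^2=0$ for $f$. They are $2\rho(1-2\rho)=s(1-s)$ for $\sqrt{F_\ell}$, and $(2\rho-1)^2=-\omega/\nu$ in the last three cases.
\end{proof}

Let $z$ be as in Lemma~\ref{L1}, and let $U\ne0$ and $V$ be coprime polynomials with $U(0)=0$ and $V(0)=1$. Put
\[
r=\deg P,\qquad N=\max(\deg U,\deg V),\qquad W=V^rP(U/V).
\]
We give $U,V,W$ the nominal degrees $N,N,rN$, and count any deficiency in degree as a zero of that order at $\infty$.

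\begin{Lemma}\label{L2}
Suppose that $UVW$ has at most $rN+2$ distinct zeros, one of them at $\infty$. Then it has exactly $rN+2$, and $z[U,V]$ satisfies a second order Fuchsian equation with no singular points other than these zeros. At a zero of order $e$ of $U$, $V$ or $W$, the exponents are, respectively,
\[
(0,0),\qquad \bigl(0,e(\sigma-\rho)\bigr),\qquad (0,e\varepsilon),
\]
except that at $\infty$ both are increased by $N\rho$. A finite point with exponents $(0,1)$ is not singular.
\end{Lemma}

\begin{proof}
The zeros of $UVW$ form $r+2$ fibers of the map $\varphi=U/V$, namely those over $0$, $\infty$ and the zeros of $P$. If there are $n$ of them, they contribute $(r+2)N-n\ge2N-2$ to the ramification of $\varphi$. By the Riemann--Hurwitz formula the total is $2N-2$. Hence $n=rN+2$, and $\varphi$ is unramified elsewhere.

As $w$ runs through the solutions of \eqref{ode}, the functions $V^{-\rho}w(\varphi)$ form the solution space of a second order Fuchsian equation. Composition with $\varphi$ multiplies exponents by the ramification index $e$, and the factor $V^{-\rho}$ subtracts $e\rho$ at a zero of $V$. At $\infty$ the same calculation applies after writing $V^{-\rho}=x^{-N\rho}(x^{-N}V)^{-\rho}$.

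All exponent differences in Lemma~\ref{L1} lie in $[0,1)$. So exponents $(0,1)$ arise only from an ordinary point or from a non-integral difference, and no logarithm occurs. At such a finite point there are analytic solutions of orders $0$ and $1$. Their Wronskian does not vanish, so the point is ordinary.
\end{proof}

\begin{Lemma}\label{L3}
Consider two second order Fuchsian equations with the same $k\ge3$ singular points, including $0$ and $\infty$, and the same exponents, those at $0$ being $(0,0)$. Let $y_1,y_2$ be respective solutions, analytic at $0$, with $y_i(0)=1$. If $y_1-y_2=O(x^{k-2})$, then $y_1=y_2$.
\end{Lemma}

\begin{proof}
The exponents determine the coefficient of $y'$, so the equations have the form $y''+gy'+h_iy=0$. They also determine the double pole terms of $h_i$ and its $x^{-2}$ term at $\infty$. Thus $h_2-h_1=M/\Pi$, where $\Pi$ is the monic polynomial with simple zeros at the $k-1$ finite singular points, and $M$ is a polynomial with $\deg M\le k-4$ (so $M=0$ if $k=3$).

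Suppose that $w=y_1-y_2=w_nx^n+\cdots$ with $w_n\ne0$ and $n\ge k-2$. Since $g=1/x+O(1)$ and $h_1=O(1/x)$, we have
\[
My_2/\Pi=w''+gw'+h_1w=n^2w_nx^{n-2}+\cdots.
\]
So $M$ is nonzero and vanishes at $0$ to order $n-1\ge k-3$. This contradicts $\deg M\le k-4$.
\end{proof}

\begin{table}[t]
\caption{The eleven identities $y=z[U,V]$.}\label{eleven}
\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|c|l|l|c|c}
&y&z[U,V]&W&\text{zeros of }U,V,W&z[U,V]'(0)\\ \hline
1&\sqrt{F_4}&\sqrt{F_2}[-x,(1-64x)^2]&(1+64x)^2&2+1+1&\\
2&\sqrt{F_4}&\sqrt{F_1}[-x,(1-256x)^3]&(1-64x)(1+512x)^2&2+1+2&\\
3&\sqrt{F_4}&\sqrt{F_1}[x^2,(1-16x)^3]&(1-64x)(1+8x)^2&2+1+2&\\ \hline
4&f&\sqrt G[x,1-\alpha x-\gamma x^2]&(1+\gamma x^2)^2&2+2+2&\frac\alpha2+(\beta-\frac\alpha2)\\
5&\sqrt G&\sqrt F[x,1+2\alpha x+\delta x^2]&(1-\delta x^2)^2&2+2+2&-\frac\alpha2+\beta\\ \hline
6&f_{6c}&f_{6a}[x,1-8x]&1+x&1+1+2&8-6\\
7&f_{6c}&f_{6b}[x,1+x]&1-8x&1+1+2&-1+3\\
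8&f_{6c}&f_3[x,(1+4x)^3]&(1+x)(1-8x)^2&2+1+2&-4+6\\
9&f_{6c}&f_3[x^2,(1-2x)^3]&(1+x)^2(1-8x)&2+1+2&2+0\\
10&f_{6c}&\sqrt{F_4}[-x(1+x)^3,(1-8x)^3]&(1+20x-8x^2)^2&2+2+2&6-4\\
11&f_{6c}&\sqrt{F_4}[-x^3(1+x),1-8x]&(1-4x-8x^2)^2&2+2+2&2+0
\end{array}
\]
\end{table}

\begin{Lemma}\label{L4}
In each row of Table~\textup{\ref{eleven}} we have $y=z[U,V]$.
\end{Lemma}

\begin{proof}
The column $W$ is obtained by expanding $V^rP(U/V)$, which has degree at most four. The next column bounds the numbers of distinct zeros, counting $\infty$, and the total is always $rN+2$. So Lemma~\ref{L2} applies, and the displayed factors have distinct simple zeros. The exponents of $z[U,V]$ are as follows.
\begin{itemize}
\item The finite zeros of $U$ have exponents $(0,0)$.
\item The finite zeros of $V$ have exponents $(0,0)$ in rows 4, 6, 7, 10, 11, and $(0,\frac12)$ in rows 1, 5. They are ordinary points in rows 2, 3, 8, 9, where $e(\sigma-\rho)=3\cdot\frac13$.
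\item The finite zeros of $W$ have exponents $(0,0)$ in rows 6--9. In the other rows, double zeros are ordinary points and simple zeros have exponents $(0,\frac12)$.
\item At $\infty$ both exponents equal $N\rho$. This is $\frac14$ in rows 1--3, $\frac12$ in row 5, and $1$ in the other rows.
\end{itemize}
In every row these are the singular points and exponents given for $y$ by Lemma~\ref{L1}. (For $f_{6c}$ we have $P=(1+x)(1-8x)$.)

In rows 1--3 we have $k=3$, and Lemma~\ref{L3} finishes the proof. In the other rows $k=4$, so we must also compare first derivatives at $0$. The last column lists the contributions of $V^{-\rho}$ and of $z(U/V)$. Their sum is $\beta$ in row 4, $\beta-\frac\alpha2$ in row 5, and $2$ in rows 6--11, which is $y'(0)$ in each case.
\end{proof}

Now let $U,V$ be any polynomials with $U(0)=0$ and $V(0)=1$. Square rows 1--5, put $x=-U/V$ in the first three and $x=U/V$ in the other two, and use \eqref{hom}. With $Q=V^2-\alpha UV-\gamma U^2$, this gives
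\begin{gather}
F_4[-U,V]=F_2[UV,(V+64U)^2]=F_1[UV^2,(V+256U)^3]=F_1[U^2V,(V+16U)^3],\label{R1}\\
G[U,V]=F[UV,\,V^2+2\alpha UV+\delta U^2],\label{R2}\\
f[U,V]^2=G[UV,Q]=F[UVQ,\,(V^2+\gamma U^2)^2].\label{R3}
\end{gather}
The last equality is \eqref{R2} applied to the pair $(UV,Q)$. For $(U,V)=(x,1)$, the Taylor coefficients in \eqref{R3} are polynomials in $\alpha,\beta,\gamma$. The identity therefore persists at $\gamma=0$, where it becomes Clausen's formula $f_\ell(x)^2=F_\ell(x(1-Cx))$. In bracket form,
\begin{equation}\label{R4}
f_\ell[U,V]^2=F_\ell[U(V-CU),V^2].
\end{equation}

\begin{proof}[Proof of Theorem \textup{\ref{t1}}]
Let $a,d$ be polynomials with $a(0)=0$ and $d(0)=1$. Define $b,c,A,B$ by \eqref{abcd}, and put
\[
K=d^2+20ad-8a^2,\qquad L=d^2-4ad-8a^2.
\]
At $x=a/d$, rows 6--11 of Table~\ref{eleven} and their column $W$ read
\begin{gather}
\begin{split}
f_{6c}[a,d]&=f_{6a}[a,c]=f_{6b}[a,b]=f_3[ad^2,A^3]=f_3[a^2d,B^3]\\
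&=\sqrt{F_4}[-ab^3,c^3d]=\sqrt{F_4}[-a^3b,cd^3],
\end{split}\label{seed}\\
A^3-27ad^2=bc^2,\quad B^3-27a^2d=b^2c,\quad c^3d+64ab^3=K^2,\quad cd^3+64a^3b=L^2.\label{cert}
\end{gather}
We claim that the sixteen functions in the following table all equal $f_{6c}[a,d]^2$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc||l|ccc}
&\mathrm I&\mathrm{II}&\mathrm{III}&&\mathrm I&\mathrm{II}&\mathrm{III}\\ \hline
F_1[ab^3c^6d^2,A^3(A^3+216ad^2)^3]&1&2&7&F_4[-ab^3,c^3d]&21&23&19\\
F_1[a^2b^6c^3d,B^3(B^3+216a^2d)^3]&2&4&2&F_4[-a^3b,cd^3]&22&24&20\\
F_1[a^3bc^2d^6,A^3(A^3-24ad^2)^3]&3&5&8&F_{6a}[abcd,(c^2-72a^2)^2]&25&26&27\\
F_1[a^6b^2cd^3,B^3(B^3-24a^2d)^3]&5&6&5&F_{6b}[abcd,A^2B^2]&28&29&30\\
F_2[ab^3c^3d,K^4]&9&10&13&F_{6c}[abcd,(d^2+8a^2)^2]&31&32&33\\
F_2[a^3bcd^3,L^4]&11&12&14&G_{6a}[ac,bd]&34&35&36\\
F_3[abc^2d^2,A^6]&15&16&18&G_{6b}[ab,cd]&37&38&39\\
F_3[a^2b^2cd,B^6]&16&17&16&G_{6c}[ad,bc]&40&41&42
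\end{array}
\]
Level $4$ is contained in \eqref{seed}, and level $3$ follows from \eqref{seed}, \eqref{R4} and \eqref{cert}. For level $6$, apply \eqref{R3} to $f_{6a}[a,c]$, $f_{6b}[a,b]$ and $f_{6c}[a,d]$. The respective values of $Q$ are $bd$, $cd$ and $bc$, and $b^2-9a^2=AB$.

For levels $2$ and $1$, apply \eqref{R1} to the two functions of level $4$. The second arguments are given by \eqref{cert} and by
\begin{align*}
c^3d+256ab^3&=A(A^3+216ad^2),&c^3d+16ab^3&=B(B^3+216a^2d),\\
cd^3+256a^3b&=A(A^3-24ad^2),&cd^3+16a^3b&=B(B^3-24a^2d).
\end{align*}
Indeed, at $(a,d)=(x,1)$ the two sides of these homogeneous identities expand to
\begin{align*}
&1+232x+960x^2+256x^3+256x^4,&&1-8x+240x^2-464x^3+16x^4,\\
&1-8x+256x^3+256x^4,&&1-8x+16x^3+16x^4.
\end{align*}
This proves the claim.

Now make the substitutions I, II, III of \eqref{subs}. Each of the sixteen functions becomes the $Y_n$ whose index is shown in the table. The monomials in $a,b,c,d$ are identified by adding exponents. The quartics in Theorem~\ref{t1} are the expansions of $K$, $L$, $c^2-72a^2$ and $d^2+8a^2$. The sextics are obtained by adding $216$ or $-24$ times the monomial
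\[
p(1-2p),\qquad p^2(1-2p)^2,\qquad p^4(1-2p),\qquad -p(1-2p)^4
\]
to, respectively,
\begin{align*}
q_1^3&=1+12p+24p^2-128p^3-192p^4+768p^5-512p^6,\\
q_2^3&=1-6p+24p^2-56p^3+96p^4-96p^5+64p^6,\\
q_3^3&=1-6p+6p^2+16p^3-12p^4-24p^5-8p^6,\\
q_4^3&=1-24p+204p^2-704p^3+816p^4-384p^5+64p^6.
\end{align*}
The functions arising from any one substitution are equal, by the claim. The index $16$ occurs under all three substitutions, and every index from $1$ to $42$ occurs. Hence $Y_n=Y_{16}$ for all~$n$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t2}}]
All twenty-three functions equal $1$ at $p=0$, so it suffices to show that each square is some $Y_n$. For level $6$ this follows from \eqref{R3}. For the others, by \eqref{R4}, we need $u_n(V_n^{1/2}-Cu_n)=U_n$. For $9\le n\le18$ this follows from \eqref{cert}, since $u_n$ is a value of $ab^3$, $a^3b$, $ad^2$ or $a^2d$. For $19\le n\le22$ it follows from
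\[
(1-2p)(1+2p)^3-16p(1-p)^3=(1-4p)^3,\qquad (1-2p)^3(1+2p)-16p^3(1-p)=1-4p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t3}}]
Apply Lemma~\ref{L2} to the square roots of five of the functions:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c}
&W&\text{zeros of }U,V,W&(r,N)\\ \hline
Z_7&(1+4p^2)(1+22p-4p^2)^2&2+2+4&(1,6)\\
Z_8&(1+4p^2)(1-2p-4p^2)^2&2+2+4&(1,6)\\
Z_{11}&(1+4p^2)(1+4p+8p^2)^2&2+2+4&(2,3)\\
Z_{12}&(1+4p^2)(1-2p+2p^2)^2&2+2+4&(2,3)\\
Z_{13}&(1+2p-4p^2)^2(1-8p-4p^2)^2&4+2+4&(2,4)
\end{array}
\]
In each case there are six singular points. The exponents are $(0,0)$ at $0$, $-1$ and $\frac14$, they are $(0,\frac12)$ at $\pm\frac i2$, and they are $(\frac32,\frac32)$ at $\infty$. By Lemma~\ref{L3} it suffices to compare the five functions modulo $p^4$. We have
\begin{gather*}
F_4=1+8x+216x^2+8000x^3+\cdots,\qquad G_5=1-5x+35x^2-275x^3+\cdots,\\
H=1+2x+18x^2+164x^3+\cdots.
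\end{gather*}
Therefore, modulo $p^4$,
\begin{align*}
Z_7&\equiv(1+10p+70p^2+420p^3)-8(p+35p^2+670p^3)+216(p^2+60p^3)-8000p^3,\\
Z_8&\equiv(1-4p)^{-1/2},\\
Z_{11}&\equiv(1+7p+41p^2+215p^3)-5(p+14p^2+131p^3)+35(p^2+21p^3)-275p^3,\\
Z_{12}&\equiv(1+2p+11p^2+40p^3)-5(p^2+4p^3),\\
Z_{13}&\equiv(1-6p^2)+2(p-3p^2-18p^3)+18(p^2-6p^3)+164p^3.
\end{align*}
Each of these is $1+2p+6p^2+20p^3$, so the five functions are equal. Finally, \eqref{R1} and the column $W$ give $Z_7=Z_5=Z_1=Z_2$ and $Z_8=Z_6=Z_3=Z_4$. Likewise \eqref{R2} gives $Z_{11}=Z_9$ and $Z_{12}=Z_{10}$.
\end{proof}

\section{Modular origins}\label{s7}

This section is commentary, and the proofs do not depend on it. In the parameterizations of \cite[Section 7]{CZ}, the variable $x$ of $f_{6c}$ is a modular function of level $6$, while $p$ has level $12$. The substitutions \eqref{three} express $x(\tau)$, $x(2\tau)$ and $x(\tau+\frac12)$ in terms of $p(\tau)$. One function of level $3$ is shared by the three resulting lists, together with two functions of level $1$; they are $Y_{16}$, $Y_2$ and $Y_5$. This overlap accounts for the count $3\cdot16-6=42$, and it is the reason that the proof never has to work at level $12$.

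\end{document}
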